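\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\delta}
\newcommand{\Anc}{\operatorname{Anc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\legs}{\operatorname{legs}}
\newcommand{\rank}{\operatorname{rank}}

\title{Thinning Fat Minors:\\ Minor-Free Emulators with Polylogarithmic Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fat minor conjecture of Georgakopoulos and Papasoglu predicted that every graph with no fat $H$ minor is quasi-isometric to an $H$-minor-free graph. The conjecture is false, even when $H$ is planar and the graph is subcubic. We prove that it holds up to a polylogarithmic factor in two general settings: for \emph{every} $H$ when the graph has bounded degree, and for \emph{every} graph when $H$ is an apex graph. The excluded minor does not have to be enlarged.

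The second result holds for every minor-closed class $\cC$ that excludes an apex graph: if all $K$-fat minors of an $n$-vertex graph $G$ belong to $\cC$, then $G$ is $K\log^{O(1)}n$-quasi-isometric to a member of $\cC$. This covers every surface, as well as the excluded minors $K_5$ and $K_{3,t}$. As an application, we obtain minor-free emulators of polylogarithmic distortion for graphs that exclude an apex graph as an induced minor, and for bounded-degree graphs that exclude any induced minor.
\end{abstract}

\tableofcontents

\section{Introduction}

A graph $H$ is a \emph{$K$-fat minor} of a graph $G$ if there are non-empty connected sets $B_x\subseteq V(G)$, one for each vertex and each edge $x$ of $H$, with the following property. If the vertex $v$ is an end of the edge $e$, then $B_v$ meets $B_e$, and every other two of the sets are at distance at least $K$ in $G$.

Fat minors obstruct the approximation of a graph metric by a minor-free one, because a sufficiently fat model of $H$ survives as a minor under any map of small distortion. Georgakopoulos and Papasoglu~\cite{GP} conjectured that there is no other obstruction: graphs with no $K$-fat $H$ minor should be uniformly quasi-isometric to $H$-minor-free graphs. String graphs are a prominent example. They have no $2$-fat $K_5$ or $K_{3,3}$ minor, and Chang, Conroy, Tan and Zheng~\cite{CCTZ} and, independently, Davies~\cite{Davies} showed that they have planar emulators of constant distortion. Those constructions start from a drawing of the strings. The conjecture asks for such a conclusion when nothing is known about the graph except an excluded pattern.

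The conjecture holds for a few graphs $H$, among them $K_4$~\cite{AJKW}, $K_{2,t}$~\cite{ADG25} and disjoint unions of triangles~\cite{ABBD}. In general it is false~\cite{DHIM}. It remains false for a planar $H$ even if the target graph only has to exclude \emph{some} minor~\cite{AD}. It is also false for bounded degree: the subcubic graphs of Nguyen, Scott and Seymour~\cite{NSS} have no $9$-fat $K_{2,2,2}$ minor, but are not uniformly quasi-isometric to $K_7$-minor-free graphs~\cite{ADG26}. In these last examples the distortion comes from the depth of a binary tree, so it grows slowly with the size of the graph. This raises the question of how far the conjecture is from being true.

\paragraph{Main results.}
Let $G$ and $F$ be connected graphs. A map $\varphi\colon V(G)\to V(F)$ is a \emph{$\lambda$-quasi-isometry} if every vertex of $F$ is within distance $\lambda$ of the image of $\varphi$, and
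\[
\dist_G(u,v)/\lambda-1\;\le\;\dist_F(\varphi(u),\varphi(v))\;\le\;\lambda\cdot\dist_G(u,v)\qquad\text{for all }u,v\in V(G).
\]
An \emph{apex graph} is a graph that can be made planar by deleting one vertex. Our first theorem makes no assumption on $G$ beyond the excluded fat minors.

\begin{theorem}\label{thm:apex}
Let $\cC$ be a minor-closed class that does not contain every apex graph. There is a constant $a$ such that the following holds for all $K\ge1$ and $n\ge 2$. If every $K$-fat minor of a connected $n$-vertex graph $G$ belongs to $\cC$, then $G$ has an $O(K\log^a n)$-quasi-isometry to a graph in $\cC$.
\end{theorem}

Our second theorem makes no assumption on the excluded graph.

\begin{theorem}\label{thm:degree}
For every graph $H$ and all $K,\Delta\ge1$ there is a constant $a$ such that the following holds. Every connected graph on $n\ge2$ vertices with maximum degree at most $\Delta$ and no $K$-fat $H$ minor has an $O(\log^a n)$-quasi-isometry to an $H$-minor-free graph.
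\end{theorem}

By the counterexamples above, neither theorem holds with a bound independent of $n$. We have not optimized the exponents, and we make no claim about running time. The case that the two theorems leave open is a non-apex $H$ together with unbounded degree.

\paragraph{Applications.}
Albrechtsen, Distel and Georgakopoulos~\cite{ADG26} single out $K_5$ and $K_{3,t}$ as the critical open cases of the conjecture. For $K_{3,t}$ they ask whether one can reach a $K_{3,s}$-minor-free graph for some $s$, and whether $s=t$ is possible. The coarse Kuratowski conjecture of~\cite{GP} is the case in which $\cC$ is the class of planar graphs. Both $K_5$ and $K_{3,t}$ are apex graphs, and every surface excludes some $K_{3,t}$. So Theorem~\ref{thm:apex} gives all of these statements up to a polylogarithmic factor, although not with the conjectured constant bounds.

\begin{corollary}
Let $\cC$ be the class of graphs embeddable in a fixed surface, the class of $K_5$-minor-free graphs, or the class of $K_{3,t}$-minor-free graphs for a fixed $t$. For every $K$, a connected $n$-vertex graph has either a $K$-fat minor outside $\cC$ or a $K\log^{O(1)}n$-quasi-isometry to a graph in $\cC$.
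\end{corollary}

A $\lambda$-quasi-isometry yields an emulator. Attach each vertex $v$ of $G$ as a leaf at $\varphi(v)$, and give every edge weight $\lambda$. The distance between distinct $u,v\in V(G)$ then lies between $\dist_G(u,v)$ and $3\lambda^2\dist_G(u,v)$. Since a $2$-fat minor is an induced minor, we get the following.

\begin{corollary}
Let $H$ be a fixed graph of minimum degree at least $2$, and let $G$ be a connected $n$-vertex graph that excludes $H$ as an induced minor. If $H$ is an apex graph, or if $G$ has bounded degree, then $G$ has an edge-weighted $H$-minor-free emulator with distortion $\log^{O(1)}n$.
\end{corollary}

\paragraph{Related work.}
Several properties of minor-free graphs have recently been proved directly for graphs with an excluded fat minor. These include coarse balanced separators~\cite{BLPP}, flatness~\cite{FLMPP}, and bounded Assouad--Nagata dimension~\cite{HIMW,Walczak}. We use the last of these as a black box. None of these results produces a minor-free graph that approximates the metric.

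Our proof borrows several known ideas. Deleting vertices until minors become induced minors is the strategy of Korhonen~\cite{Korhonen}. Section~\ref{ss:hubs} uses the almost-embeddings of Korhonen and Lokshtanov~\cite{KL} and the closure lemma of Drange et al.~\cite{Drange}. Section~\ref{s:legs} draws on protrusion decompositions~\cite{Meta} and on Lagergren's method for bounding the size of obstructions~\cite{Lagergren}.

\section{Technical Overview}

\paragraph{Why contraction and deletion are not enough.}
The obvious attempt is to cut $G$ into connected clusters of small diameter and contract them. A minor of the resulting graph need not be a fat minor of $G$, since different clusters touch. For example, a grid with both diagonals in every face is a string graph, but contracting square blocks reproduces a grid with diagonals, which has large clique minors.

Deletion does better. Suppose that only a few connections enter a cluster. We can replace the cluster by a minimal connected subgraph that joins them. This subgraph has few branch vertices, so it has long bare paths, and along those paths minors are fat. But a cluster may have an enormous number of connections, and deleting them destroys distances.

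\paragraph{Deleting from an obstruction.}
We therefore apply deletion to a hypothetical obstruction instead of to the emulator. We cover $G$ by connected sets called \emph{hubs} and eliminate the hubs one at a time. At each moment there is a graph $R$, which is modeled in $G$ away from the remaining hubs and is joined to them by \emph{legs}. The task is to attach each leg to a vertex close to its hub, and to connect these vertices locally, without leaving the class $\cC$. Initially $R$ is empty, and a solution is the quasi-isometry we want. At the end there are no hubs, and the task is solvable because $R\in\cC$.

Suppose that the task is unsolvable at some moment. We pass to a minor-minimal unsolvable $R$, and show that some hub then has only polylogarithmically many legs. We replace that hub by a minimal connected subgraph, and show that the new task is still unsolvable. Repeating this leads to a contradiction.

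\paragraph{Challenge 1: Keeping the choices few.}
An eliminated hub passes some of its legs to neighboring hubs, which later pass them on again. So the number of places at which a leg may end up could grow exponentially. To prevent this we fix in advance a partial order on the hubs. Nearby hubs are comparable, and each hub has only polylogarithmically many ancestors (Lemma~\ref{lem:hubs}). Legs only move upwards. The same bound shows that a noticeable fraction of the remaining hubs are minimal in the order, and so may be eliminated next.

\paragraph{Challenge 2: Bounding a minimal obstruction.}
We need to show that a minimal unsolvable task with $k$ hubs has only $k\log^{O(1)}n$ legs (Lemma~\ref{lem:legs}). An irrelevant vertex argument cuts $R$ into pieces with constant-size boundary. This is the only step that uses the excluded apex graph. Ordinary finite-state replacement does not bound the size of a piece well enough, because each leg has a non-constant number of choices. However, in any one solution, only few of a family of disjoint pieces can use many of these choices. So if a piece contains many disjoint sub-pieces that behave like it, one of them is attached to only constantly many vertices, and the whole piece can imitate that one.

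\paragraph{Bounded degree.}
In a graph of bounded degree, the branch set of an apex over a large grid can be broken into many far-apart jumps over the grid. These create a fat clique minor. Thus Theorem~\ref{thm:degree} reduces to Theorem~\ref{thm:apex}.

\section{Preliminaries}\label{s:prelim}

Graphs are finite and simple, and logarithms have base $2$. We put $\ell:=\lceil\log n\rceil+2$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. The \emph{diameter} of a vertex set is measured in the whole graph. We write $\Gamma_t^+$ for the $t\times t$ grid together with one vertex adjacent to all of it. Every apex graph is a minor of some $\Gamma_t^+$. A minor of a $K$-fat minor is again a $K$-fat minor.

Until the end of Section~\ref{s:legs} we fix a class $\cC$ as in Theorem~\ref{thm:apex}, and all constants depend only on $\cC$. By~\cite{RS20} there is an $h$ such that every minor-minimal graph outside $\cC$ has at most $h$ vertices. In particular $K_h,K_{h,h}\notin\cC$. We fix $t_0\ge2$ with $\Gamma_{t_0}^+\notin\cC$. By Mader's theorem~\cite{Mader}, a graph of large enough average degree contains a subdivision of any given graph. In particular there is an integer $d$ such that every $Y\in\cC$ has at most $d|V(Y)|$ edges.

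\paragraph{Dimension.} An \emph{$r$-component} of a vertex set $U$ is a maximal subset in which any two vertices are joined by a sequence in $U$ with steps of length at most $r$.

\begin{theorem}[{\cite[Theorem 1]{Walczak}}]\label{thm:dim}
There is a constant $c$ such that, for every graph with no $3$-fat $K_h$ minor and every integer $r\ge1$, the vertices can be partitioned into sets $U_1,\dots,U_c$ all of whose $r$-components have diameter $O(r)$.
\end{theorem}

\paragraph{Irrelevant vertices.}
A vertex set $D$ of a graph $Y$ is \emph{inert} if it contains a vertex $v$ with the following property. Whenever a graph $X$ contains $D$ and has exactly the same edges incident with $D$ as $Y$ has, the graphs $X$ and $X-v$ have the same minors on at most $h$ vertices.

\begin{theorem}[\cite{RS13,SSTa,BST}]\label{thm:inert}
There is a constant $\gamma$ such that every $K_h$-minor-free graph $Y$ of treewidth at least $\gamma s$ has an $s\times s$ grid minor all of whose branch sets are inert.
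\end{theorem}

This is the flat wall theorem combined with the irrelevant vertex theorem, in the form we need. The flat wall theorem, as stated in~\cite{SSTa}, gives a set of $O(1)$ vertices whose removal leaves a flat wall of height linear in the treewidth. Choose an $s\times s$ array of well-separated subwalls of large constant height. Their compasses (after passing to tilts) are disjoint, may be taken connected, and extend along the wall to the branch sets of a grid. Each compass contains a flat wall that is homogeneous with respect to the removed vertices, and the central vertex of such a wall is irrelevant; see~\cite{RS13,BST} and~\cite[Section 3.2]{SSTb}. Flatness and homogeneity depend only on the edges incident with the compass, so they also hold in $X$.

\paragraph{Rooted graphs.}
For graphs $P$ and $Y$ with the same number of ordered roots, $Y\oplus P$ is obtained from their disjoint union by identifying corresponding roots. We write $P\equiv P'$ if $Y\oplus P\in\cC\Leftrightarrow Y\oplus P'\in\cC$ for every $Y$. For each number of roots this relation has finitely many classes, since the class of $P$ is determined by its rooted minors of bounded size (its folio~\cite{RS13}).

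Let $P^j$ be the sum of $j$ copies of $P$. For each number of roots there is a $j_0$ such that
\begin{equation}\label{eq:power}
P^j\equiv P^{j+1}\qquad\text{for all }P\text{ and all }j\ge j_0 .
\end{equation}
Indeed, $P^i\equiv P^{i'}$ for some bounded $i<i'$. As $P^i\subseteq P^{i+1}\subseteq P^{i'}$, we get $P^i\equiv P^{i+1}$, and we may then add copies of $P$ to both sides.

\paragraph{Tree decompositions.} We use two standard facts. First, given vertex weights and an integer $j\ge1$, one can delete at most $j$ bags so that every remaining component has at most a $1/j$ fraction of the weight. Second, any set of nodes of the tree can be enlarged to at most twice its size so that each component of the rest of the tree is adjacent to at most two chosen nodes.

\section{Excluding an Apex Graph}

Call $J$ a \emph{clean minor} of $G$ if there are disjoint connected sets $B_v$ for $v\in V(J)$, and further distinct vertices $s_e$ for $e\in E(J)$, such that each $s_{uv}$ has a neighbor in $B_u$ and a neighbor in $B_v$, and $G$ has no other edges between two of these sets and vertices. Every $2$-fat minor is a clean minor. To see this, take for each edge $e=uv$ a shortest path from $B_u$ to $B_v$ inside $B_u\cup B_e\cup B_v$. Let $s_e$ be its last inner vertex, and add its other inner vertices to $B_u$.

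Most of the work goes into the following statement.

\begin{theorem}\label{thm:clean}
If $G$ is connected, has at most $n$ vertices, and all of its clean minors belong to $\cC$, then $G$ has an $\ell^{O(1)}$-quasi-isometry to a graph in $\cC$.
\end{theorem}

\subsection{From Theorem~\ref{thm:clean} to Theorem~\ref{thm:apex}}

The next lemma is the familiar union-by-rank argument.

\begin{lemma}\label{lem:merge}
Let $U$ be a vertex set in a graph with at most $n$ vertices, and let $r\ge1$. There are at most $|U|$ connected sets that cover $U$, are pairwise at distance more than $r$, and lie within distance $r\ell$ of $U$. If the $(2r\ell+1)$-components of $U$ have diameter at most $D$, then these sets have diameter at most $D+2r\ell$.
\end{lemma}
\begin{proof}
Start with the singletons of $U$, each of rank $0$. While two sets, of ranks $i\le j$, are at distance at most $r$, replace them by their union together with a shortest path between them. The new set gets rank $\max(j,i+1)$. By induction, a set of rank $i$ was formed from at least $2^i$ singletons and lies within distance $ir$ of $U$. So all ranks are at most $\ell$. For the diameter bound, map each vertex of a set to a nearest vertex of $U$. Adjacent vertices have images at distance at most $2r\ell+1$.
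\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}, assuming Theorem~\ref{thm:clean}]
As in~\cite{DHIM}, pass to the $K$th power $G_0$ of $G$. Every $3$-fat minor of $G_0$ is a $K$-fat minor of $G$. Indeed, sets at distance at least $3$ in $G_0$ are more than $2K$ apart in $G$, and each set can be made connected in $G$ by adding vertices within distance $K/2$ of it. For the rest of the proof distances are taken in $G_0$.

Let $r=8c^2$. Apply Theorem~\ref{thm:dim} at scale $2r\ell+1$, and then Lemma~\ref{lem:merge} to each $U_i$. This covers $G_0$ by at most $n$ connected \emph{patches} of diameter $O(\ell)$, and every ball of radius $4c^2$ meets at most $c$ patches.

We now grow the patches. While two of them are disjoint but at distance at most $2$, we add a shortest path between them to one of the two. Give the original members of each patch generation $0$. Give an added path, and the new members it supplies, generation one more than the larger generation of its two ends. Suppose that some path has generation $c^2$. Then there are paths of generations $c^2,c^2-1,\dots,1$ in which consecutive paths intersect. They were added for $c^2$ different pairs of patches. A member of generation $g$ is within distance $2g$ of its original patch, so all of these original patches meet one ball of radius $4c^2$. This is impossible, as $c$ patches form fewer than $c^2$ pairs. So the final patches still have diameter $O(\ell)$. Any two of them either intersect or are at distance at least $3$.

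Let $G_1$ be the intersection graph of the final patches. Mapping each vertex of $G$ to a patch that contains it is an $O(K\ell)$-quasi-isometry from $G$ to $G_1$. Taking unions of patches turns every clean minor of $G_1$ into a $3$-fat minor of $G_0$. So Theorem~\ref{thm:clean} applies to $G_1$. Finally, the composition of a $\lambda$-quasi-isometry and a $\lambda'$-quasi-isometry is a $2\lambda\lambda'$-quasi-isometry.
\end{proof}

\subsection{States and solutions: proof of Theorem~\ref{thm:clean}}

From here to the end of Section~\ref{s:legs}, $G$ is as in Theorem~\ref{thm:clean}. We state three lemmas and derive the theorem from them. The first is proved in Section~\ref{ss:hubs}. It matters that $A$ does not depend on $\rho$.

\begin{lemma}\label{lem:hubs}
There is an integer $A=\ell^{O(1)}$ such that, for every integer $\rho\ge1$, there is a cover of $V(G)$ by at most $n$ connected sets, called \emph{hubs}, with a partial order $\preceq$ satisfying the following. Call two distinct hubs \emph{near} if they are at distance at most $\rho$, and let $\Anc(x):=\{y:x\preceq y\}$.
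\begin{itemize}
\item \textnormal{[Coloring.]} The hubs can be colored with $c$ colors so that near hubs get different colors.
\item \textnormal{[Comparability.]} Near hubs are comparable.
\item \textnormal{[Few ancestors.]} $|\Anc(x)|\le A$, and the union of the hubs in $\Anc(x)$ has diameter at most $2A^2\rho$.
\end{itemize}
\end{lemma}

Let $T\ge1$ be an integer, to be fixed shortly, and apply the lemma with $\rho:=2TA+1$. Let $\hgt(x)$ be the largest size of a chain with top element $x$. Then $1\le \hgt(x)\le A$.

\begin{definition}
A \emph{state} consists of the following.
\begin{itemize}
\item A set of \emph{live} hubs that is closed upwards under $\preceq$. The other hubs are \emph{dead}.
\item A connected \emph{zone} $Z_x\supseteq x$ for every live hub $x$. We write $Z$ for the union of the zones.
\item A graph $R$, and a set of \emph{legs}, which are pairs $(v,x)$ with $v\in V(R)$ and $x$ live.
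\end{itemize}
It must satisfy two conditions.
\begin{itemize}
\item{} [Growth.] For each $p\in Z_x\setminus x$ there is a dead hub $y$ with $\dist_G(p,x)\le T\hgt(y)$ and $\dist_G(p,y)\le TA$.
\item{} [Placement.] In $G-Z$ there are disjoint connected sets $B_v$ for $v\in V(R)$, and further distinct vertices $s_e$, called \emph{links}, one for each edge and each leg $e$. The link of an edge $uv$ has neighbors in $B_u$ and in $B_v$. The link of a leg $(v,x)$ has a neighbor in $B_v$ and exactly one neighbor in $Z$, which lies in $Z_x$. There are no other edges between any two of the following: the sets $B_v$, the links, and $Z$.
\end{itemize}
\end{definition}

By [growth], $Z_x$ lies within distance $TA$ of $x$. So \emph{two hubs whose zones touch are near}, and hence comparable.

\begin{definition}
A \emph{solution} of a state consists of a graph $F$ whose vertices are live hubs, a non-empty set $F_x\subseteq V(F)\cap\Anc(x)$ for every live $x$, and a \emph{foot} in $F_x$ for every leg $(v,x)$, such that:
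\begin{enumerate}
\item[(S1)] each $F_x$ is connected in $F$;
\item[(S2)] $F_y\subseteq F_x$ whenever $x\prec y$ and $Z_x$ touches $Z_y$;
\item[(S3)] the \emph{host} belongs to $\cC$. The host is the disjoint union of $R$ and $F$ together with, for each leg $(v,x)$, an edge from $v$ to its foot.
\end{enumerate}
\end{definition}

Deleting a leg, or deleting a vertex of $R$ together with its legs, turns a state into a state with the same zones. An unsolvable state is \emph{minimal} if every such deletion makes it solvable. The next lemma is proved in Section~\ref{s:legs}.

\begin{lemma}\label{lem:legs}
There is an integer $m=\ell^{O(1)}$, independent of $T$, such that every minimal unsolvable state with $k\ge1$ live hubs has at most $mk$ legs.
\end{lemma}

We now fix $M:=mA+A$ and $T:=14M^3$. Thus $\rho=\ell^{O(1)}$. The last lemma is proved in Section~\ref{ss:elim}.

\begin{lemma}\label{lem:elim}
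Suppose that, in an unsolvable state, $x$ is a $\preceq$-minimal live hub with at most $mA$ legs. Then there is an unsolvable state with one fewer live hub.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clean}]
We first show that every state has a solution. Otherwise choose an unsolvable state with the least number $k$ of live hubs, and delete legs and vertices until it is minimal. If $k=0$, then the host is $R$, which is a clean minor of $G$, so the state is solvable. Hence $k\ge1$. Every live hub is an ancestor of a $\preceq$-minimal live hub, so there are at least $k/A$ of the latter. By Lemma~\ref{lem:legs} one of them has at most $mA$ legs. Now Lemma~\ref{lem:elim} contradicts the choice of $k$.

Take a solution of the state in which all hubs are live, $Z_x=x$ for all $x$, and $R$ is empty. Then $F\in\cC$. Delete the vertices and edges of $F$ that do not lie inside any $F_x$. For $v\in V(G)$ choose a hub $x(v)\ni v$ and a vertex $\varphi(v)\in F_{x(v)}$.

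If two hubs $x,y$ touch, then $F_x$ and $F_y$ are nested by (S2), and the larger is a connected set of at most $A$ vertices. So adjacent vertices of $G$ have images at distance at most $A$. For the same reason, every vertex of $F_x$ is within distance $A$ of $\varphi(v)$ for any $v\in x$.

Conversely, let $D=2A^2\rho$. By [few ancestors], the set $\{v\}\cup\varphi(v)$ has diameter at most $D$ in $G$, and so does the union of any two hubs that are adjacent in $F$. Hence $\dist_G(u,v)\le D\,(\dist_F(\varphi(u),\varphi(v))+2)$. So $\varphi$ is a $2D$-quasi-isometry.
\end{proof}

\subsection{Eliminating a hub: proof of Lemma~\ref{lem:elim}}\label{ss:elim}

We construct a state in which $x$ is dead, and show that a solution of the new state gives a solution of the old one. Let $\mathcal T$ be the set of other live hubs whose zones touch $Z_x$. These hubs are comparable with $x$, so they are ancestors of $x$, and $|\mathcal T|\le A$.

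Suppose first that $\mathcal T=\varnothing$. Add to $R$ a new vertex $u$ with $B_u=Z_x$, and turn each leg $(v,x)$ into an edge $vu$. This gives a state. Given a solution of it, regard $u$ as a new isolated vertex $x$ of $F$, put $F_x=\{x\}$, and make $x$ the foot of all legs of $x$. The host is unchanged, so we have solved the old state. From now on $\mathcal T\ne\varnothing$.

\paragraph{The skeleton.}
Let $W=\bigcup_{z\in\mathcal T}Z_z$. Take the subgraph of $G$ induced by $Z_x$, $W$, and the links of the legs of $x$. Contract each component of $G[W]$ to a single vertex, called a \emph{root}. The resulting graph is connected, and each of the links has degree one in it. Call the roots and these links \emph{terminals}; there are at most $M$ of them. Let $S$ be a vertex-minimal connected induced subgraph that contains all terminals.

Every non-terminal is a cut vertex of $S$. So every spanning tree of $S$ has at most $M$ leaves. As any forest in $S$ extends to a spanning tree, $S$ has maximum degree at most $M$. Also, $S$ has at most $M(M^2+1)$ vertices of degree at least $3$. Otherwise more than $M$ of them would be centers of disjoint stars, and a spanning tree containing these stars would have more than $M$ leaves.

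Take a breadth-first forest of $S$ grown from the roots, and let the \emph{level} of a vertex be its depth in this forest. Adding fewer than $M$ edges turns the forest into a spanning tree, so at most $3M$ non-root vertices have no child. Call a vertex \emph{bad} if it is a terminal, has degree at least $3$, or has no child. There are at most $6M^3$ bad vertices. So there is a $\tau$ with $2\le\tau\le T$ such that levels $\tau$ and $\tau+1$ contain no bad vertex. (These levels may be empty.) Every vertex of level $\tau$ has exactly two neighbors in $S$, namely its parent and one child.

\paragraph{The new state.} Declare $x$ dead, and make the following changes.
\begin{enumerate}
\item \emph{Grow the zones.} Each vertex of level $1$ has a neighbor in some $Z_z$ with $z\in\mathcal T$. Assign it and all its descendants to one such $z$. Add every vertex of level $1,\dots,\tau-1$, except the links, to the zone of the hub to which it is assigned.
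\item \emph{Add vertices to $R$.} Consider the subgraph of $S$ induced by the vertices of level greater than $\tau$ other than links. Each of its components becomes the set $B_u$ of a \emph{new vertex} $u$ of $R$.
\item \emph{Add legs.} A vertex of level $\tau$ that is assigned to $z$ and has its child in $B_u$ becomes the link of a leg $(u,z)$. Following parents shows that every new vertex gets at least one leg.
\item \emph{Redirect the legs of $x$.} The link of a leg $(v,x)$ has level less than $\tau$ or at least $\tau+2$. In the first case the leg becomes a leg $(v,z)$, where $z$ is the hub to which the link is assigned. In the second case the link has a neighbor in $B_u$ for a new vertex $u$, and the leg becomes an edge $vu$.
\end{enumerate}
If a leg is created more than once, we keep only one of its links.

The zones remain connected, and their new union is contained in the old $Z$. The new sets and links lie in $Z_x\setminus W$. They have level at least $2$, so they do not touch $W$. They do not touch the zones of hubs outside $\mathcal T\cup\{x\}$ either, by the definition of $\mathcal T$. The link of an old leg of another hub keeps its unique neighbor in $Z$. Since $S$ is an induced subgraph, [placement] follows.

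We check [growth], with $x$ as the dead hub. Let $p$ be a vertex added to $Z_z$. Since $p\in Z_x$, we have $\dist_G(p,x)\le TA$. Also $p$ is within distance $T$ of a vertex $q$ of the old $Z_z$ that has a neighbor in $Z_x$. If $q\in z$, then $\dist_G(p,z)\le T\hgt(x)$. Otherwise some previously dead $y$ satisfies $\dist_G(q,z)\le T\hgt(y)$ and $\dist_G(q,y)\le TA$. Then $\dist_G(y,x)\le 2TA+1=\rho$, so $x$ and $y$ are comparable. As $y$ was dead while $x$ was live, $y\prec x$. Hence $\dist_G(p,z)\le T(\hgt(y)+1)\le T\hgt(x)$.

\paragraph{Pulling back a solution.}
Suppose that the new state has a solution. In its host, contract each new vertex into the foot of one of its legs. The result belongs to $\cC$. The other legs of the new vertices become edges between vertices of $F$, which we add to $F$. Define
\[
F_x:=\bigcup_{z\in\mathcal T}F_z\subseteq\Anc(x).
\]
For every old leg $(v,x)$, the vertex $v$ is now adjacent to a vertex of $F_x$, which we take as the foot. So (S2) and (S3) hold for the old state. It remains to show that $F_x$ is connected.

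Label each $z\in\mathcal T$ by the component of $F[F_x]$ that contains $F_z$. Two hubs of $\mathcal T$ have the same label if their new zones touch, by (S2). They also have the same label if some new vertex has legs to both, because of the contraction. We may therefore label the vertices of $S$ as follows. A root gets the label of any zone contracted into it. A vertex of level $1,\dots,\tau$ gets the label of the hub to which it is assigned. For a new vertex $u$, the vertices of $B_u$ and the terminals adjacent to them get the common label of the hubs to which $u$ has legs. Adjacent vertices of $S$ get the same label. As $S$ is connected and contains all roots, only one label occurs. So $F_x$ is connected. \qed

\subsection{Constructing the hubs: proof of Lemma~\ref{lem:hubs}}\label{ss:hubs}

Let $r_i:=(10\ell)^{c+1-i}\rho$ for $0\le i\le c$. The graph $G$ has no $3$-fat $K_h$ minor, so Theorem~\ref{thm:dim} gives a partition $U_1,\dots,U_c$ at scale $r_0$. For $i=1,\dots,c$ in turn, apply Lemma~\ref{lem:merge} with $r=3r_i$ to the vertices of $U_i$ not covered by hubs of earlier colors. Call the resulting sets the \emph{cores} of color $i$. The hubs of color $i$ are the $r_i$-neighborhoods of these cores.

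There are at most $n$ hubs. They cover $V(G)$, and each has diameter $O(r_0)=\ell^{O(1)}\rho$. Two hubs of color $i$ are at distance more than $r_i\ge10\rho$. This gives [coloring], and shows that a ball of radius $3\rho$ meets at most $c$ hubs. A core of color $i$ is at distance more than $r_j-3\ell r_i\ge2$ from every core of color $j<i$. So no two cores touch.

Let $\cN$ be the graph on the hubs in which near hubs are adjacent, and let $L:=c(\ell+1)$. A \emph{shallow minor} of $\cN$ is a minor whose branch sets induce subgraphs of radius at most $L$.

\begin{claim}\label{clm:sparse}
There is an integer $\xi=\ell^{O(1)}$, independent of $\rho$, such that every shallow minor $J$ of $\cN$ has at most $\frac{\xi}{2}|V(J)|$ edges.
\end{claim}
\begin{proof}
For near hubs $x,y$, fix a \emph{connector}: a path of length at most $2r_1+\rho$ that joins their cores and stays within distance $\rho$ of $x\cup y$. Its $2\rho$-neighborhood is covered by $O(r_1/\rho)$ balls of radius $3\rho$, so it meets $O(\ell^c)$ hubs.

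For each edge $e=uv$ of $J$, choose a path of $\cN$ of length at most $2L+1$ that joins the centers of the branch sets of $u$ and $v$ and stays inside these two sets. Let $P_e\subseteq V(G)$ be the union of the cores and connectors along this path. It is connected. Say that $e$ \emph{disturbs} a third vertex of $J$ if a connector of $P_e$ comes within distance $2\rho$ of a hub in the branch set of that vertex. Each edge disturbs at most $\beta=O(L\ell^c)$ vertices.

Keep each vertex of $J$ independently with probability $\pi=1/(2\beta)$. Keep an edge if both its ends are kept and no vertex that it disturbs is kept. Each edge is kept with probability at least $\pi^2/2$. If $e$ and $f$ are kept edges without a common end, then $P_e$ and $P_f$ do not touch. Indeed, their cores are distinct, and the connectors of each are at distance more than $2\rho-\rho$ from all of the other.

Suppose that the kept graph contains a subdivision of $K_h$ in which every path has at least three edges. For each branch vertex take the union of the sets $P_e$ over its incident edges. For each path take the union of the sets $P_e$ over its edges other than the first and the last. This is a $2$-fat model of $K_h$ in $G$, which is impossible. By Mader's theorem the kept graph therefore has bounded average degree. Taking expectations gives $\pi^2|E(J)|/2=O(\pi|V(J)|)$, so $|E(J)|=O(\beta|V(J)|)$.
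\end{proof}

For $S\subseteq V(\cN)$ and $x\notin S$, the \emph{projection} of $x$ on $S$ is the set of vertices of $S$ that can be reached from $x$ by a path of length at most $L$ with no other vertex in $S$. The next claim is the closure lemma of~\cite{Drange}. We include its short proof.

\begin{claim}\label{clm:closure}
Every $X\subseteq V(\cN)$ is contained in a set $S$ with $|S|\le2L\xi|X|$ on which all projections have size at most $L\xi^2$.
\end{claim}
\begin{proof}
We maintain disjoint \emph{parts}, initially the singletons of $X$. Suppose that a vertex outside all parts has paths of length at most $L$ to $\xi$ different parts, each meeting the parts only in its last vertex. Then we make the union of these paths, without their last vertices, a new part. It has radius at most $L$ and size at most $L\xi$. After $j$ steps the parts form a shallow minor with $|X|+j$ vertices and at least $j\xi$ edges. So $j\le|X|$ by Claim~\ref{clm:sparse}. Let $S$ be the union of the parts when the process stops. Every projection then meets fewer than $\xi$ parts.
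\end{proof}

\paragraph{The order.} Let $\mu:=8L\xi^2$ and $S_0:=V(\cN)$. Given $S_j$, let $X_j$ be the set of all hubs that have more than $\mu$ neighbors in $S_j$, and let $S_{j+1}\supseteq X_j$ be given by Claim~\ref{clm:closure}. By Claim~\ref{clm:sparse} we have $\mu|X_j|\le\xi(|X_j|+|S_j|)$. Hence $|X_j|\le|S_j|/(4L\xi)$ and $|S_{j+1}|\le|S_j|/2$.

The \emph{tier} of a hub is the largest $j$ such that $S_j$ contains it. All tiers are at most $\ell$. A hub of tier $j$ is not in $X_j$, so it has at most $\mu$ neighbors of tier $j$. Direct every edge of $\cN$ towards the end whose pair (tier, color) is lexicographically larger. Write $x\preceq y$ if there is a directed path from $x$ to $y$. This is a partial order satisfying [comparability], and every directed path has at most $L$ vertices.

Consider a directed path from $x$ to a hub of tier $j$, and let $y$ be its first vertex of tier $j$. The vertices before $y$ have smaller tiers, so they are not in $S_j$. Thus $y=x$, or $y$ is in the projection of $x$ on $S_j$. After $y$ the path takes fewer than $c$ steps, all within tier $j$. Therefore
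\[
|\Anc(x)|\le(\ell+1)\cdot L\xi^2\cdot(\mu+1)^c=\ell^{O(1)} .
\]
Choose $A=\ell^{O(1)}$ to be at least this bound, and large enough that every hub has diameter at most $A\rho$. Neither requirement depends on $\rho$. Since $\Anc(x)$ is connected in $\cN$, its union has diameter at most $A(A\rho+\rho)\le2A^2\rho$. \qed

\section{Minimal Unsolvable States Have Few Legs}\label{s:legs}

This section proves Lemma~\ref{lem:legs}. Fix a minimal unsolvable state with $k$ live hubs, where $1\le k\le n$. Let $Q$ be the graph obtained from $R$ by adding the live hubs as vertices and the legs as edges. For $C\subseteq V(R)$, let $N(C)$ be the set of neighbors of $C$ in $Q-C$, let $\partial C:=N(C)\cap V(R)$, and let $\legs(C)$ be the number of legs at vertices of $C$.

The zones of hubs that are not near do not touch. So [placement] gives the following.

\begin{observation}\label{obs:real}
If no two hubs in a set $I$ of live hubs are near, then $Q[V(R)\cup I]$ is a clean minor of $G$, and so belongs to $\cC$.
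\end{observation}

In particular, for each color $i$, the subgraph $Q_i$ induced by $V(R)$ and the live hubs of color $i$ belongs to $\cC$.

\subsection{Cutting $R$ into pieces}

\begin{claim}\label{clm:count}
Let $C_1,\dots,C_j$ be disjoint connected subsets of $R$, and let $U\subseteq V(Q)$ be disjoint from them. Suppose that each $C_i$ has $n_i\ge2cd$ neighbors in $U$. Then $\sum_i n_i\le2cd|U|$, and so $j\le|U|$.
\end{claim}
\begin{proof}
Contract the sets $C_i$ and count edges in each of $Q_1,\dots,Q_c$. This gives $\sum_i n_i\le cd(j+|U|)$. Also $cdj\le\frac12\sum_i n_i$.
\end{proof}

\begin{lemma}\label{lem:tw}
Let $C\subseteq V(R)$ and $b=|N(C)|$. For each color $i$, the subgraph $Y_i$ of $Q_i$ induced by its vertices in $C\cup N(C)$ has treewidth $O(\sqrt{b+1})$.
\end{lemma}
\begin{proof}
Let $t=t_0^{2cd}$ and $s=\lceil\sqrt{2b+1}\,\rceil$. Suppose that the treewidth is at least $\gamma ts$. Take the grid minor given by Theorem~\ref{thm:inert}, and divide it into $s^2>2b$ \emph{blocks} of $t\times t$ branch sets. At most $b$ blocks meet $N(C)$. By Claim~\ref{clm:count}, at most $b$ of the others have legs to $2cd$ or more hubs. So some block lies inside $C$ and has legs to fewer than $2cd$ hubs.

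Let $x$ be one of these hubs, and divide the block into a $t_0\times t_0$ array of sub-blocks. If every sub-block had a leg to $x$, then $\Gamma_{t_0}^+$ would be a minor of $Q[V(R)\cup\{x\}]$, contrary to Observation~\ref{obs:real}. So we may pass to a sub-block with no leg to $x$. Repeating this for each of the hubs, we find an inert branch set $D\subseteq C$ with no legs at all.

Let $v\in D$ be the vertex from the definition of an inert set. By minimality, the state without $v$ has a solution. Let $X$ be its host with $v$ and its edges put back. The edges incident with $D$ are the same in $X$ and in $Y_i$: in both graphs they are the edges of $R$ incident with $D$. Since $X-v\in\cC$, it follows that $X\in\cC$. So our state is solvable, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decomp}
For some constant $w$, there is a set $S^*\subseteq V(R)$ of size at most $k\ell^{O(1)}$ such that every component $C$ of $R-S^*$ has $|N(C)|\le w$.
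\end{lemma}
\begin{proof}
Let $w\ge2cd$ be a large constant. Call a connected set $C$ \emph{big} if $b:=|N(C)|>w$. We split a big set as follows. For each color $i$, Lemma~\ref{lem:tw} gives a set of $O(b^{3/4})$ vertices, the union of at most $\lceil b^{1/4}\rceil$ bags, whose removal from $Y_i$ leaves components with at most $b^{3/4}$ vertices of $N(C)$ each. Let $S$ be the union of these $c$ sets. Every component $C'$ of $R[C\setminus S]$ has $N(C')\subseteq S\cup N(C)$ and
\[
|N(C')|\le|S|+c\,b^{3/4}\le b^{4/5},
\]
provided that $w$ is large enough. By Claim~\ref{clm:count}, the sum of $|N(C')|$ over the big components $C'$ is at most $4cd\,b$.

Start with the big components of $R$. By Claim~\ref{clm:count}, the sizes of their neighborhoods sum to at most $2cdk$. In each round, split every big set $C$ and add the at most $b$ vertices of $S\cap C$ to $S^*$. No big set is left after $O(\log\ell)$ rounds. So $|S^*|\le k(4cd)^{O(\log\ell)}=k\ell^{O(1)}$.
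\end{proof}

By Lemma~\ref{lem:tw} there is a constant $\eta$ such that $R[C\cup\partial C]$ has treewidth at most $\eta$ for every component $C$ of $R-S^*$. Let $w':=\max(w,2\eta+2)$. A \emph{piece} is a connected set $C$ in $R-S^*$ with $|\partial C|\le w'$. Every piece $C$ has legs to at most $w$ hubs, and $R[C\cup\partial C]$ has treewidth at most $\eta$.

\subsection{Parallel and nested pieces}

In each argument of this subsection and the next, all the pieces considered have their legs to a common set $\mathcal X$ of at most $w$ hubs. Given a solution, call such a piece \emph{spread} if its legs have at least $h$ different feet. Let $p:=h(wA)^h+1$.

\begin{observation}\label{obs:spread}
In any solution, fewer than $p-1$ pairwise disjoint pieces with legs only to $\mathcal X$ are spread.
\end{observation}
\begin{proof}
All their feet lie in $\bigcup_{x\in\mathcal X}F_x$, which has at most $wA$ vertices. If $h(wA)^h$ of the pieces were spread, then $h$ of them would share $h$ feet. The host would then have a $K_{h,h}$ minor.
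\end{proof}

An \emph{environment} of order $b$ is a rooted graph $Y$ whose roots are $b$ \emph{boundary vertices} followed by fewer than $h$ other vertices, together with a set $\Phi_x$ of non-boundary roots for each $x\in\mathcal X$. Let $C$ be a piece with $|\partial C|=b$, and order $\partial C$. Identify $\partial C$ with the boundary vertices of $Y$, and add $C$ and all edges of $R$ incident with $C$. We say that $C$ \emph{fits} the environment if each leg $(v,x)$ of $C$ can then be replaced by an edge from $v$ to $\Phi_x$ so that the resulting graph belongs to $\cC$.

Whether $C$ fits depends only on the \emph{type} of the environment, which consists of the $\equiv$-class of $Y$ and the positions of the sets $\Phi_x$ among the roots. The number of types of order at most $w'$ is bounded by a constant $\kappa$. Let $\rank(C)\le\kappa$ be the number of types that $C$ fits. It does not depend on the ordering of $\partial C$, since reordering permutes the types.

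\begin{lemma}\label{lem:parallel}
At most $A^{O(1)}$ pairwise disjoint pieces $C$ can have the same set $N(C)$.
\end{lemma}
\begin{proof}
Such pieces are pairwise non-adjacent. Order their common boundary. Suppose that their number exceeds a sufficiently large polynomial in $A$. Losing a factor $2^\kappa$, we may assume that they all fit the same types. Delete one of them, $C_0$. By minimality the resulting state has a solution, with host $X$.

For each remaining piece $C$ that is not spread, let $P(C)$ be the subgraph of $X$ formed by $C$ and its incident edges, rooted at $\partial C$ followed by its feet. There are at most $(wA+1)^h$ possible tuples of feet, and constantly many $\equiv$-classes. By Observation~\ref{obs:spread} and the pigeonhole principle, we find pieces $C_1,\dots,C_{j}$ with the same tuple of feet and with every $P(C_i)$ equivalent to $P:=P(C_1)$, where $j$ is a constant large enough for~\eqref{eq:power}. Write $X=Y\oplus P(C_1)\oplus\dots\oplus P(C_j)$. Since
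\[
P(C_1)\oplus\dots\oplus P(C_j)\;\equiv\;P^j\;\equiv\;P^{j+1}\;\equiv\;P(C_1)\oplus\dots\oplus P(C_j)\oplus P,
\]
we have $X\oplus P\in\cC$. So $C_1$ fits the environment $X$ in which $\Phi_x$ is the set of feet of the legs from $C_1$ to $x$. Then $C_0$ fits it too. As $\Phi_x\subseteq F_x$, this solves our state, a contradiction.
\end{proof}

A piece $D\subseteq C$ is \emph{linked} to the piece $C$ if $|\partial D|=|\partial C|$ and there are $|\partial C|$ disjoint paths from $\partial C$ to $\partial D$ in $R[C\cup\partial C]-D$. Use these paths to match the orderings of the two boundaries. Contracting the paths and deleting the rest of $C\setminus D$ turns $C$ into $D$. So $D$ fits every environment that $C$ fits, and $\rank(D)\ge\rank(C)$. If the ranks are equal, then $C$ and $D$ fit the same environments.

\begin{lemma}\label{lem:nested}
Suppose that a piece $C$ contains disjoint pieces $D_1,\dots,D_p$, each linked to $C$ and each with at least one leg. Then $\rank(D_i)>\rank(C)$ for some $i$.
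\end{lemma}
\begin{proof}
Delete a leg of $D_p$, and take a solution of the resulting state, with host $X$. By Observation~\ref{obs:spread}, some $D_i$ with $i<p$ is not spread. Consider the environment $X-C$ with boundary $\partial C$, in which $\Phi_x$ is the set of feet of the legs from $D_i$ to $x$. Attaching $D_i$ to it, with its present feet, gives a minor of $X$. So $D_i$ fits this environment. If $\rank(D_i)=\rank(C)$, then $C$ fits it too, with all of its legs. This would solve our state.
\end{proof}

\subsection{Every piece has few legs}

\begin{claim}\label{clm:split}
There is a $\theta=\ell^{O(1)}$, with $\theta\ge2$, such that every piece $C$ with $\legs(C)\ge\theta$ contains $p$ disjoint pieces with at least $\legs(C)/\theta$ legs each.
\end{claim}
\begin{proof}
Take a tree decomposition of $R[C\cup\partial C]$ of width at most $\eta$. Choose at most $2p$ bags whose removal leaves components that each carry at most $\legs(C)/(2p)$ legs of $C$. Also choose a bag containing each vertex of $\partial C$. Enlarge the choice so that every remaining subtree is adjacent to at most two chosen nodes. The union $S$ of the chosen bags has size $O(p)$.

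Each component of $R[C\setminus S]$ has its boundary inside two chosen bags, so it is a piece. These components have at most $(|S|+1)^{w'}2^w$ different neighborhoods in $Q$. By Lemma~\ref{lem:parallel} their number is at most some $g=\ell^{O(1)}$. Choose $\theta$ larger than $4g$ and larger than the bound on $4w|S|$. Suppose that fewer than $p$ components have $\legs(C)/\theta$ legs or more. Then
\[
\legs(C)\le p\cdot\frac{\legs(C)}{2p}+g\cdot\frac{\legs(C)}{\theta}+w|S|<\legs(C),
\]
a contradiction.
\end{proof}

The sub-pieces given by Claim~\ref{clm:split} need not be linked to $C$. To obtain linked ones, we pass to a range of sizes over which the smallest possible boundary does not change.

\begin{lemma}\label{lem:piece}
Every piece has at most $\ell^{O(1)}$ legs.
\end{lemma}
\begin{proof}
Let $\Lambda=2\kappa+3$. For a piece $C$ and a real number $s$ with $1\le s\le\legs(C)$, let $b(C,s)$ be the least value of $|\partial D|$ over connected sets $D\subseteq C$ with $\legs(D)\ge s$. Then $0\le b(C,s)\le w'$. Call the pair $(C,s)$ \emph{long} if
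\[
\legs(C)\ge s\cdot\theta^{\Lambda^{w'+1-b(C,s)}} .
\]
If a piece $C$ has at least $\theta^{\Lambda^{w'+1}}=\ell^{O(1)}$ legs, then $(C,1)$ is long. So it suffices to show that there is no long pair.

Suppose otherwise, and choose a long pair $(C,s)$ with $b:=b(C,s)$ as large as possible. Let $\sigma=\theta^{\Lambda^{w'-b}}\ge\theta$, so that $\legs(C)\ge s\sigma^\Lambda$. Call a connected set $D\subseteq C$ \emph{tight} if $\legs(D)\ge s$ and $|\partial D|=b$. Tight sets are pieces. We make two observations.

\emph{(a) Every piece $C'\subseteq C$ with $\legs(C')\ge s\sigma$ contains a tight set with at least $\legs(C')/\sigma$ legs.} Let $s'=\legs(C')/\sigma\ge s$. Then $b(C',s')\ge b$. If this inequality were strict, then $(C',s')$ would be long, contrary to the choice of $b$.

\emph{(b) If $D'\subseteq D$ are both tight, then $D'$ is linked to $D$.} Otherwise, by Menger's theorem, a set $S$ of fewer than $b$ vertices separates $\partial D$ from $\partial D'$ in $R[D\cup\partial D]-D'$. The component of $R[D\cup\partial D]-S$ that contains $D'$ then avoids $\partial D$. So it is a connected subset of $D$ with at least $s$ legs whose boundary lies in $S$. This contradicts $b(C,s)=b$.

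By (a) there is a tight set $D_0$ with at least $s\sigma^{2\kappa+2}$ legs. Suppose that $j\le\kappa$ and that $D_j$ is tight with at least $s\sigma^{2\kappa+2-2j}$ legs. Claim~\ref{clm:split}, followed by (a), gives $p$ disjoint tight subsets of $D_j$ with at least $\legs(D_j)/\sigma^2$ legs each. By (b) and Lemma~\ref{lem:nested}, one of them has larger rank than $D_j$. Call it $D_{j+1}$. In this way we reach $\rank(D_{\kappa+1})>\kappa$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:legs}}

Counting edges in each $Q_i$ shows that there are at most $cd(|S^*|+k)$ legs at vertices of $S^*$. Every component of $R-S^*$ is a piece. By Lemmas~\ref{lem:parallel} and~\ref{lem:piece}, it remains to show that these components have only $k\ell^{O(1)}$ different neighborhoods in $Q$.

Let $J$ be the graph on $S^*$ and the live hubs in which two vertices are adjacent if both lie in $N(C)$ for some component $C$ of $R-S^*$. We call $C$ a \emph{witness} of the edge. We claim that every vertex set $U$ of $J$ spans $O(A^2|U|)$ edges.

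At most $A|U|$ of these edges join two comparable hubs. A component witnesses at most $w^2$ edges. So we can choose a set $E$ containing at least a $1/w^2$ fraction of the remaining edges, such that the edges of $E$ have distinct witnesses. Select each live hub independently with probability $1/(2A)$. Let $I$ be the set of selected hubs none of whose proper ancestors is selected. Then $I$ is an antichain, so no two of its hubs are near. An edge of $E$ has both ends in $V(R)\cup I$ with probability at least
\[
\Big(\frac1{2A}\Big)^2\Big(1-\frac1{2A}\Big)^{2A}\ge\frac1{16A^2}.
\]
Contracting the witnesses shows that the edges with this property form a minor of $Q[V(R)\cup I]$. By Observation~\ref{obs:real} there are at most $d|U|$ of them. So $|E|\le16A^2d|U|$, which proves the claim.

Thus $J$ is $O(A^2)$-degenerate, and so it has at most $(|S^*|+k)\ell^{O(1)}$ cliques of size at most $w$. Each neighborhood $N(C)$ is such a clique. Hence the state has at most $k\ell^{O(1)}$ legs. No bound in this section involves $T$ or $\rho$. \qed

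\section{Bounded-Degree Graphs}

We use the standard fact that long jumps over a grid create a clique minor~\cite{RS13,KTW}. It says that for every $h$ there is a $q$ with the following property. Add $q$ edges to a square grid so that their $2q$ ends are at grid distance at least $q$ from each other and from the boundary. Then the resulting graph has a $K_h$ minor.

\begin{lemma}\label{lem:jumps}
For all $h,K,\Delta$ there are integers $t$ and $a\ge K$ such that every $n$-vertex graph $G$ with maximum degree at most $\Delta$ and an $a\ell$-fat $\Gamma_t^+$ minor has a $K$-fat $K_h$ minor.
\end{lemma}
\begin{proof}
Let $M$ be large in terms of $h$, $K$ and $\Delta$. Choose $t$ so that the $t\times t$ grid has $M$ \emph{marked} vertices at distance at least $q\ge 2$ from each other and from the boundary. Let $a$ be large in terms of $K$ and $M$. Hidden constants in this proof depend only on $K$ and $\Delta$.

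Consider an $a\ell$-fat model of $\Gamma_t^+$, and let $B_0$ be the set of the apex. The \emph{depth} of a vertex of $G$ is its distance from $B_0$. Let $r=10K\ell$. For each marked $v$, take a path from $B_0$ to $B_v$ inside the set of the corresponding edge. Let $p_v$ be its last vertex of depth $r$, and let $P_v$ be its part from $p_v$ onwards. All of $P_v$ has depth at least $r$. Call the vertices $p_v$ \emph{terminals}.

\paragraph{A light tree.}
Give a vertex $p$ of depth $j$ the weight $\omega(p)=2^{j/(10K)}$. Let $S$ be a tree in $G$ of minimum total weight that contains all terminals. The set $B_0$, together with a shortest path from each terminal to $B_0$, has weight at most $n+20KM2^\ell\le21KM2^\ell$. So $S$ has $O(M)$ vertices of depth at least $r-K$, and no vertex of depth more than $r+10K\log(21KM)$. By the choice of $a$, the tree $S$ is at distance at least $K$ from the sets of all vertices and edges of the grid.

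All leaves of $S$ are terminals. Call the terminals and the vertices of degree at least $3$ in $S$ \emph{special}. They cut $S$ into at most $2M$ paths, which we call \emph{threads}. Call a vertex of $S$ \emph{risky} if it has depth at least $r-K$, or if it is within distance $10K$ in $S$ of a special vertex. There are $O(M)$ risky vertices.

\paragraph{Jumps.}
The tree $S$ contains at least $(M-1)/(\Delta+1)$ disjoint paths that each join two terminals. To find them, root $S$ and repeatedly remove a minimal rooted subtree with at least two terminals; such a subtree has at most $\Delta+1$ terminals. If one of these paths joins $p_u$ to $p_v$, we call its union with $P_u$ and $P_v$ a \emph{jump}. The jump meets $B_u$ and $B_v$, and it is at distance at least $K$ from all other sets of the grid.

We claim that if two jumps are at distance less than $K$, then the tree path of one of them has a risky vertex within distance $K$ of the other jump. The paths $P_v$ are far from each other, and a vertex of $S$ within distance $K$ of some $P_v$ is risky. So suppose that $p$ and $p'$ lie on the two tree paths, that $\dist_G(p,p')<K$, and that $p$ is not risky. The tree path through $p$ contains the whole thread of $p$, so $p'$ is not on that thread. Delete the $10K-1$ vertices that follow $p$ on the path in $S$ towards $p'$. None of them is special, and each has weight at least $\omega(p)/2$. Add a shortest path of $G$ from $p$ to $p'$. This adds fewer than $K$ vertices, each of weight at most $2\omega(p)$. We obtain a lighter connected subgraph containing all terminals, a contradiction.

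Every vertex lies on at most two jumps, and a ball of radius $K$ has $O(1)$ vertices. So only $O(M)$ pairs among the $\Omega(M)$ jumps are at distance less than $K$. By Tur\'an's theorem, $\Omega(M)$ jumps are pairwise at distance at least $K$. For large $M$ this number is at least $q$. The grid with $q$ long jumps is therefore a $K$-fat minor of $G$, and so is $K_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Lemma~\ref{lem:jumps} with $h=|V(H)|$. Since $G$ has no $K$-fat $H$ minor, it has neither $H$ nor $\Gamma_t^+$ as an $a\ell$-fat minor. Let $\cC$ be the class of graphs that have neither $H$ nor $\Gamma_t^+$ as a minor. This class does not depend on $n$. Theorem~\ref{thm:apex}, applied with fatness $a\ell$, gives an $\ell^{O(1)}$-quasi-isometry from $G$ to a graph in $\cC$.
\end{proof}

\end{document}
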